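\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\CLF}{\mathrm{CLF}}
\newcommand{\cd}{\mathrm{cd}}

\begin{document}

\title[Conjugator Length in Thompson's Group $F$]{A Short Proof of Quadratic Conjugator Length in Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Belk and Matucci that the conjugator length function of Thompson's group~$F$ is quadratic. The proof uses only the action of $F$ on the unit interval. For the upper bound we count the iterations needed to travel from one fixed point to the next, and for the lower bound we count the breakpoints of conjugators of the generator~$x_0$. The second argument also applies to $T$ and~$V$.
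\end{abstract}

\maketitle

Fix a finite generating set for a group~$G$, and write $\ell$ for the resulting word length. A \newword{conjugator} from $f$ to $g$ is an element $h\in G$ with $hf=gh$, and the \newword{conjugator distance} $\cd(f,g)$ between conjugate elements is the least length of a conjugator. The worst case is recorded by the \newword{conjugator length function}
\[
\CLF(n)=\max\{\cd(f,g)\mid f\text{ is conjugate to }g\text{ and }\ell(f)+\ell(g)\leq n\}.
\]
Changing the generating set alters lengths by at most a constant factor, so it does not affect whether $\CLF$ is quadratic. The function is known to be linear for hyperbolic groups and mapping class groups, and quadratic for the integral Heisenberg group and Stallings' group. The survey of Bridson, Riley, and Sale~\cite{BRS} discusses these and many other examples.

\newword{Thompson's group $\boldsymbol{F}$} consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ that have finitely many breakpoints, all of them dyadic rationals, and whose slopes are powers of~$2$. We compose maps from right to left. As generators we take
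\[
x_0(x)=\begin{cases}2x & \text{on }[0,1/4],\\ x+1/4 & \text{on }[1/4,1/2],\\ (x+1)/2 & \text{on }[1/2,1],\end{cases}
\]
and the map $x_1$ that is the identity on $[0,1/2]$ and a rescaled copy of $x_0$ on $[1/2,1]$. These are the inverses of the generators $A$ and $B$ of~\cite{CFP}.

We give a new proof of the following result of Belk and Matucci~\cite{BeMa}.

\begin{maintheorem}
There are constants $0<a<b$ such that the conjugator length function of $F$ satisfies $an^2\leq\CLF(n)\leq bn^2$ whenever $n$ is large enough.
\end{maintheorem}

The proof in~\cite{BeMa}, which is the only earlier one we know, is diagrammatic. Its upper bound follows Guba and Sapir's solution of the conjugacy problem~\cite{GuSa1}, keeping track of sizes through a four-case reduction of annular strand diagrams and a comparison in the universal cover. Its lower bound analyzes cancellation in a family of grid-shaped diagrams and uses Guba and Sapir's description of centralizers. Both bounds rely on Fordham's length formula~\cite{For}. We need none of these tools, although the constant in our upper bound is larger.

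Our upper bound comes from the identity $h=g^nhf^{-n}$. We adjust a conjugator $h$ so that it has $O(n)$ linear pieces on a set $W$ for which $W\cup f^n(W)=[0,1]$, and the identity then gives $O(n^2)$ pieces in all. Conjugacy of piecewise-linear maps has been studied dynamically by Brin and Squier~\cite{BrSq}, Kassabov and Matucci~\cite{KaMa}, and Gill and Short~\cite{GiSh}. In particular, the idea that a conjugator is linear near the fixed points and can be recovered from there by iteration is the ``stair algorithm'' of~\cite{KaMa}. What we add is a linear bound on the number of iterations (Lemma~\ref{lem:Cores}).

Our lower bound is a computation in the copy of $\mathbb{Z}\wr\mathbb{Z}$ in $F$ found by Guba and Sapir~\cite{GuSa2}, who used a similar quadratic count to produce a distorted subgroup of~$F$. Quadratic lower bounds for conjugator length in wreath products go back to Sale~\cite{Sale}.

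Section~1 contains three lemmas on dyadic intervals, and Section~2 compares word length with the number of pieces of an element. The upper bound is proven in Section~3. The lower bound is proven in Section~4, which can be read on its own.

\section{Dyadic Intervals}

We say that two subsets of $[0,1]$ \newword{overlap} if their intersection has nonempty interior, and are \newword{nested} if one contains the other. A \newword{dyadic interval} is a subinterval of $[0,1]$ of the form $[j/2^k,(j+1)/2^k]$, with $j$ and $k$ nonnegative integers. Overlapping dyadic intervals are always nested.

A dyadic interval $I$ is \newword{regular} for $f\in F$ if $f$ maps it affinely onto a dyadic interval. In this case $f(I)$ is regular for~$f^{-1}$, and every dyadic subinterval of $I$ is regular for~$f$. Each linear piece of $f$ has the form $x\mapsto 2^kx+c$ with $c$ dyadic, so all sufficiently short dyadic intervals are regular for~$f$. Thus the maximal regular intervals form a finite subdivision of $[0,1]$. We call them the \newword{leaves} of~$f$, since they are the leaves of the domain tree in its reduced tree-pair diagram. Note that $f$ maps its leaves to those of~$f^{-1}$.

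\begin{lemma}\label{lem:Nested}
Let $I$ be regular for $f$ and let $K$ be regular for~$g$. If $I$ and $f^{-1}(K)$ overlap, then they are nested, and the smaller one is regular for~$gf$.
\end{lemma}
\begin{proof}
The dyadic intervals $f(I)$ and $K$ overlap, so they are nested, and the smaller one is regular for both $f^{-1}$ and~$g$.
\end{proof}

\begin{lemma}\label{lem:OneStep}
If a leaf $I$ of $f$ contains no fixed point of~$f$, then $I$ does not overlap~$f(I)$.
\end{lemma}
\begin{proof}
Otherwise $I$ and $f(I)$ are nested, and the intermediate value theorem gives a fixed point in~$I$.
\end{proof}

A \newword{bump} of $f$ is a component of the open set $\{x\mid f(x)\neq x\}$. There are finitely many bumps, and every conjugator from $f$ to $g$ maps the bumps of $f$ onto those of $g$ in order. The next lemma is a dyadic version of the ``linearity boxes'' of~\cite{KaMa}.

\begin{lemma}\label{lem:Box}
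Let $h$ be a conjugator from $f$ to~$g$, and let $p$ be an endpoint of a bump $B$ of~$f$. Let $U$ be the leaf of $f$ that contains $p$ and overlaps~$B$, and let $V$ be the leaf of $g$ that contains $h(p)$ and overlaps~$h(B)$. Then $U$ and $h^{-1}(V)$ are nested, and the smaller one is regular for~$h$.
\end{lemma}
\begin{proof}
On $U$ the map $f$ is affine, fixes~$p$, and is not the identity. Choose $\epsilon=\pm1$ so that $f^\epsilon$ moves the points of $B$ towards~$p$. Then $U$ is regular for $f^\epsilon$ (if $\epsilon=-1$, this is because $U\subseteq f(U)$), and $f^\epsilon$ contracts $U$ into itself. Hence $U$ is regular for $f^k$ whenever $k$ is a positive multiple of~$\epsilon$, and $f^k(U)$ shrinks to $p$ as $|k|$ grows. Since $g^\epsilon$ moves the points of $h(B)$ towards~$h(p)$, the interval $V$ is likewise regular for these powers~$g^k$.

Take such a $k$ for which $f^k(U)$ is short enough to be regular for~$h$. Then $U$ is regular for $hf^k=g^kh$, and $g^k(V)$ is regular for~$g^{-k}$. The preimage of $g^k(V)$ under $g^kh$ is $h^{-1}(V)$, which overlaps~$U$, so Lemma~\ref{lem:Nested} applies.
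\end{proof}

\section{Norm and Length}

The \newword{norm} $\|f\|$ of $f\in F$ is its number of leaves. More generally, for $X\subseteq[0,1]$ we write $\|f\|_X$ for the number of leaves of $f$ that overlap~$X$. Note that $\|f^{-1}\|=\|f\|$.

\begin{lemma}\label{lem:Subadditive}
We have $\|gf\|_X\leq\|f\|_X+\|g\|_{f(X)}$. In particular, $\|gf\|\leq\|f\|+\|g\|$.
\end{lemma}
\begin{proof}
Given a leaf $L$ of $gf$ that overlaps~$X$, choose a non-dyadic point $x$ in the interior of $L\cap X$. Then $x$ is interior to a leaf $I$ of $f$ that overlaps~$X$, and $f(x)$ is interior to a leaf $K$ of $g$ that overlaps~$f(X)$. By Lemma~\ref{lem:Nested}, one of $I$ and $f^{-1}(K)$ is regular for~$gf$, and therefore lies in~$L$. Distinct leaves $L$ cannot contain the same interval, so the inequality follows.
\end{proof}

It is well known that norm and length are comparable~\cite{BCS,For}. For completeness we include a proof, using the interpretation of the generators as tree rotations (see~\cite{ClTa}).

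\begin{proposition}\label{prop:NormAndLength}
Every nontrivial $f\in F$ satisfies $\|f\|/4\leq\ell(f)\leq4\|f\|$.
\end{proposition}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:Subadditive}, since $\|x_0\|=3$ and $\|x_1\|=4$.

For the second, identify subdivisions of $[0,1]$ into dyadic intervals with finite binary trees, and write $AB$ for the tree with left subtree $A$ and right subtree~$B$. The generators perform the moves
\[
x_0\colon (AB)C\mapsto A(BC)\qquad\text{and}\qquad x_1\colon A((BC)D)\mapsto A(B(CD)),
\]
and are affine on each interval of the subdivision being moved. We claim that any tree with $k\geq2$ leaves can be taken to the left vine $(\cdots((\bullet\bullet)\bullet)\cdots)\bullet$ by at most $2k$ moves and inverse moves.

First apply $x_0$ until the left subtree is a single leaf. After that, as long as the tree has the form $A(BC)$, apply $x_0^{-1}$ if $B$ is a leaf and $x_1$ if it is not. During this second stage $A$ is always a left vine, and it gains a leaf with each use of~$x_0^{-1}$, so there are at most $k$ such uses. The depth of the rightmost leaf goes down by one with each $x_0^{-1}$, and up by one with each $x_0$ or~$x_1$. Since this depth is at most~$k$, the process stops, necessarily at the left vine. The depth is then~$1$, which is no more than it was at the start, so $x_0$ and $x_1$ were used at most $k$ times in total. This proves the claim.

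Now let $k=\|f\|$, and let $v,w\in F$ be the elements given by the claim for the leaves of $f$ and of~$f^{-1}$, respectively. Then $f=w^{-1}v$, so $\ell(f)\leq4k$.
\end{proof}

\section{An Upper Bound}

Throughout this section $f$ and $g$ are conjugate elements of~$F$, all conjugators are from $f$ to~$g$, and
\[
n=\|f\|+\|g\|.
\]
Let $B_1,\ldots,B_m$ be the bumps of $f$ from left to right. On each bump choose a \newword{time coordinate}, that is, a homeomorphism $t\colon B_i\to\mathbb{R}$ satisfying
\[
t(f(x))=t(x)+1.
\]
To construct one, map the interval from some $x\in B_i$ to $f(x)$ onto $[0,1]$, and extend using this equation.

Given a conjugator~$h$, color the endpoints of the leaves of $f$ \newword{red}, and color the $h$-preimages of the endpoints of the leaves of $g$ \newword{blue}. (A point may have both colors.) Neither $f$ nor $g$ can be affine on an entire bump, so each $B_i$ contains points of both colors. Let $n_i$ be the number of red points in $B_i$ plus the number of blue points in~$B_i$. This does not depend on~$h$, and
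\[
2m\leq n_1+\cdots+n_m\leq n.
\]
The \newword{core} $C_i$ is the smallest closed interval containing all the colored points of~$B_i$, and its \newword{duration} $d_i$ is the length of~$t(C_i)$.

By Lemma~\ref{lem:OneStep}, applied to $f$ and to~$g$, the interval between two consecutive red points or two consecutive blue points of $B_i$ does not overlap its image under~$f$. The times of two such points therefore differ by at most~$1$. It follows that
\begin{equation}\label{eq:Duration}
d_i\leq n_i-2+|t(v)-t(u)|
\end{equation}
for any red point $u$ and any blue point $v$ in~$B_i$.

\begin{lemma}\label{lem:Cores}
There is a conjugator for which $d_i\leq n_1+\cdots+n_i$ for every~$i$.
\end{lemma}
\begin{proof}
We work from left to right. Suppose that $h$ is a conjugator for which the inequality holds on all bumps before~$B_i$, and let $p$ be the left endpoint of~$B_i$.

Suppose first that $p$ is dyadic. The map $z$ that is the identity on $[0,p]$ and agrees with $f$ on $[p,1]$ lies in $F$ and commutes with~$f$. Replacing $h$ by the conjugator $hz^k$ leaves the earlier cores unchanged, and subtracts $k$ from the time of every blue point in~$B_i$. For a suitable $k\in\mathbb{Z}$ some blue point of $B_i$ is then within time $1$ of a red point, so $d_i\leq n_i$ by~\eqref{eq:Duration}.

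Now suppose that $p$ is not dyadic. In this case we leave $h$ unchanged. The point $p$ is interior to a leaf $U=[u',u]$ of~$f$, and $h(p)$ is interior to a leaf $V$ of~$g$. Write $h^{-1}(V)=[v',v]$. Since $f$ is affine and not the identity on~$U$, its only fixed point in $U$ is~$p$, and similarly for $g$ on~$V$. Thus $p$ is also the right endpoint of~$B_{i-1}$, and we have $u',v'\in C_{i-1}$ and $u,v\in C_i$.

For each $k\in\mathbb{Z}$, Lemma~\ref{lem:Box} applied to the conjugator $hf^k$ shows that
\[
[u',u]\qquad\text{and}\qquad\bigl[f^{-k}(v'),f^{-k}(v)\bigr]
\]
are nested. As $f$ is affine on~$U$, time either increases towards $p$ on both sides or decreases towards $p$ on both sides. So the nesting says that $t(v')-k-t(u')$ and $t(v)-k-t(u)$ never have opposite signs. In other words, no integer lies strictly between $t(v')-t(u')$ and $t(v)-t(u)$, and these two numbers must differ by at most~$1$. Hence $|t(v)-t(u)|\leq d_{i-1}+1$, and \eqref{eq:Duration} gives $d_i\leq d_{i-1}+n_i$.
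\end{proof}

\begin{theorem}\label{thm:Upper}
There is a conjugator $h$ with $\|h\|\leq n^2+4n$.
\end{theorem}
\begin{proof}
Start with a conjugator $h$ as in Lemma~\ref{lem:Cores}, so that every core has duration at most~$n$.

Let $J$ be a maximal nondegenerate interval on which $f$ is the identity. Any leaf of $f$ that overlaps $J$ is fixed pointwise, so $J$ is a union of leaves of~$f$, say $r$ of them. In the same way $h(J)$ is a union of $s$ leaves of~$g$. Bisect intervals until $J$ and $h(J)$ are both subdivided into $\max(r,s)$ dyadic intervals, and redefine $h$ on $J$ to match these affinely and in order. After doing this for every~$J$, we have a conjugator $h$ with the same cores as before, and the intervals $J$ are covered by at most $n$ regular intervals for~$h$.

Let $W$ be the complement in $[0,1]$ of the interiors of the cores. It is the union of the intervals $J$ and the $2m$ closed intervals that join an endpoint of a bump to the core of that bump. Each of the latter has no colored point in its interior, so it lies in one of the regular intervals $U\cap h^{-1}(V)$ given by Lemma~\ref{lem:Box}. Therefore
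\[
\|h\|_W\leq n+2m\leq2n.
\]

If $x$ is interior to a core, then $f^{-n}(x)$ is not, because the core has duration at most~$n$. Thus the closed sets $W$ and $f^n(W)$ cover $[0,1]$. Since $h=g^nhf^{-n}$, Lemma~\ref{lem:Subadditive} gives
\[
\|h\|_{f^n(W)}\leq\|f^{-n}\|+\|h\|_W+\|g^n\|\leq n\|f\|+2n+n\|g\|=n^2+2n,
\]
and so $\|h\|\leq\|h\|_W+\|h\|_{f^n(W)}\leq n^2+4n$.
\end{proof}

\begin{corollary}\label{cor:Upper}
In $F$ we have $\CLF(N)\leq64N^2+64N$ for all~$N$.
\end{corollary}
\begin{proof}
Suppose that $\ell(f)+\ell(g)\leq N$. We may assume that $f\neq g$, so that $f$, $g$, and every conjugator are nontrivial. By Proposition~\ref{prop:NormAndLength} we have $n\leq4N$, and the conjugator of Theorem~\ref{thm:Upper} has length at most $4(n^2+4n)$.
\end{proof}

\section{A Lower Bound}

We will find conjugates of $x_0$ of length $O(n)$ for which every conjugator has at least $n^2$ breakpoints. All of the conjugators can be listed using the following standard fact.

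\begin{lemma}\label{lem:Centralizer}
Any $z\in F$ that commutes with $x_0$ is a power of~$x_0$.
\end{lemma}
\begin{proof}
If $z$ has slope $2^k$ at~$0$, then $zx_0^{-k}$ is the identity near~$0$. Its fixed set is invariant under~$x_0$, and every $x_0$-orbit in $(0,1)$ accumulates at~$0$, so $zx_0^{-k}$ is the identity.
\end{proof}

For $i\in\mathbb{Z}$ let $J_i=x_0^i\bigl([1/2,3/4]\bigr)$. These intervals do not overlap one another, and $x_0$ maps each $J_i$ affinely onto~$J_{i+1}$. Let $y\in F$ be a rescaled copy of $x_0$ on $J_0$ and the identity elsewhere, and let $c=\ell(y)$.

Given $n\geq1$, put $y_i=x_0^iy^nx_0^{-i}$. This is a rescaled copy of $x_0^n$ supported on~$J_i$, so the $y_i$ commute. Define
\[
h_n=y_0y_1\cdots y_{n-1}\qquad\text{and}\qquad g_n=h_nx_0h_n^{-1}.
\]
Since $x_0h_nx_0^{-1}=y_1\cdots y_n$, the expression for $g_n$ telescopes to
\[
g_n=y_0y_n^{-1}x_0=y^nx_0^ny^{-n}x_0^{1-n}.
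\]
In particular, $\ell(x_0)+\ell(g_n)\leq(2c+2)n$.

\begin{theorem}\label{thm:Lower}
For every $n\geq1$ we have $\cd(x_0,g_n)\geq n^2/3$.
\end{theorem}
\begin{proof}
The map $x_0$ is concave and its slope drops at~$1/2$. By the chain rule, the slope of $x_0^n$ drops at each of the $n$ points $x_0^{-j}(1/2)$ with $0\leq j<n$. Hence $h_n$ has at least $n$ breakpoints in the interior of each of $J_0,\ldots,J_{n-1}$.

By Lemma~\ref{lem:Centralizer}, every conjugator from $x_0$ to $g_n$ has the form $h_nx_0^k$. As $x_0^k$ maps $J_{i-k}$ affinely onto~$J_i$, this conjugator has at least $n^2$ breakpoints. On the other hand, the number of breakpoints is subadditive under composition, and each of $x_0^{\pm1}$ and $x_1^{\pm1}$ has at most three. Thus $\ell(h_nx_0^k)\geq n^2/3$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Given $N\geq2c+2$, let $n=\lfloor N/(2c+2)\rfloor$, so that $n\geq N/(4c+4)$. Theorem~\ref{thm:Lower} and Corollary~\ref{cor:Upper} give
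\[
\frac{N^2}{48(c+1)^2}\leq\cd(x_0,g_n)\leq\CLF(N)\leq128N^2.\qedhere
\]
\end{proof}

\begin{remark}
The same pairs $(x_0,g_n)$ recover the quadratic lower bounds of~\cite{BeMa} for Thompson's groups $T$ and~$V$. Regard these as groups of right-continuous piecewise-linear bijections of $[0,1)$, and count discontinuities as breakpoints. An element that commutes with $x_0$ must fix~$0$, the only fixed point of $x_0$ in $[0,1)$, so the proof of Lemma~\ref{lem:Centralizer} still applies. So does the proof of Theorem~\ref{thm:Lower}, with $3$ replaced by the largest number of breakpoints of an element of a finite symmetric generating set that contains $x_0$ and~$x_1$.
\end{remark}

\end{document}
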